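\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newcommand{\eop}{\hfill{$\Box$}}
\newenvironment{proof}[1][Proof]
{\begin{trivlist}\item[]{{\sc #1.}}}{\eop\noindent\end{trivlist}}

\begin{document}
\title{A short proof of the Hegselmann-Krause conjecture on truth seekers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-8mm}
\begin{center}
  \small Keywords: opinion dynamics, bounded confidence, truth seekers,
  Lyapunov function
\end{center}
\noindent\rule{\textwidth}{0.3mm}

\begin{abstract}
  \noindent
  Kurz and Rambau proved that truth seekers in the bounded confidence
  model converge to the truth, whatever the other individuals do, and
  that this convergence is interrupted at most once. We give a short,
  self-contained proof of both statements for general time-dependent
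  weights. It rests on a single estimate, which says how far an end of
  the so-called hope interval must move within three time steps.
\end{abstract}
\noindent\rule{\textwidth}{0.3mm}

\section{Introduction}

We give a short proof of a theorem of Kurz and Rambau~\cite{KR} on a
finite group of individuals who repeatedly average their opinions.
Some of them, the \emph{truth seekers}, are also pulled towards a fixed
value, the truth. The others, the \emph{ignorants}, are not. The
theorem says that the truth seekers converge to the truth. In its
strong form it says that, apart from one interruption whose date cannot
be predicted, they do so at a speed that does not depend on the
starting opinions. We prove the strong form.

The averaging follows the \emph{bounded confidence model}~\cite{HK02},
in which only opinions within a fixed distance are taken into account.
Hegselmann and Krause~\cite{HK06} added the truth seekers and
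conjectured their convergence. The proof in~\cite{KR} is a case
analysis in thirteen lemmas and two corollaries, and its authors ask
for a more transparent argument, for instance by a Lyapunov function.

Convergence has since been proved in other ways, also in higher
dimensions. Chazelle~\cite{Ch} reflects the system about the truth and
applies his bounds on the total $s$-energy of bidirectional averaging
systems. Proskurnikov, Calafiore and Cao~\cite{PCC} apply their
convergence theory of recurrent averaging inequalities. In both cases
the main work lies in a general theorem on averaging over changing
graphs. For the statement that there is only one interruption, we know
of no proof other than the original one.

Our proof has two lemmas and uses no outside result. It keeps two ideas
from~\cite{KR}. One is the \emph{hope interval}, which contains the
truth seekers and never grows. The other is that an individual near an
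end of this interval is first dragged inwards by a neighbor and then
drags the others along. A similar argument gives the convergence time
of the model without truth seekers~\cite{BBCN}. What is new is one form
of this argument, Lemma~\ref{lem:main}, that is valid at all times and
on all scales. It shows that the length of the hope interval is the
Lyapunov function asked for, and convergence follows at once. The same
lemma, combined with the pigeonhole principle, replaces the analysis of
the successive phases in~\cite{KR}.

For readers interested in convergence alone, Section~\ref{sec:remarks}
contains a second, independent proof of a few lines, which works in
every dimension.

\section{Formal problem statement}

We use the model of~\cite{KR}. The individuals are the elements of
$[n]:=\{1,\dots,n\}$, and $x_i(t)\in[0,1]$ is the opinion of
individual~$i$ at time $t\in\mathbb{N}=\{0,1,\dots\}$.

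\begin{definition}
  A \emph{weighted arithmetic mean symmetric bounded confidence opinion
  system} (WASBOCOS) consists of
  \begin{itemize}
  \item \emph{structural parameters} $n$, $\varepsilon\in[0,1]$,
    $\alpha\in(0,1]$ and $\beta\in(0,\frac12]$,
  \item a \emph{truth} $h\in[0,1]$ and starting opinions
    $x_i(0)\in[0,1]$,
  \item a set $K\subseteq[n]$ of \emph{truth seekers}, with weights
    $\alpha_k(t)\in[\alpha,1]$ for $k\in K$, and $\alpha_i(t)=0$ for
    the \emph{ignorants} $i\notin K$,
  \item weights $\beta_{ij}(t)\in[\beta,1-\beta]$ with
    $\sum_{j=1}^n\beta_{ij}(t)=1$.
  \end{itemize}
  The \emph{neighbors} of $i$ at time $t$ are the members of
  $I_i(t):=\{j\in[n]\mid |x_i(t)-x_j(t)|\le\varepsilon\}$, including
  $i$ itself. The opinions evolve by
  \begin{equation}
    \label{eq:update}
    x_i(t+1):=\alpha_i(t)\,h+\bigl(1-\alpha_i(t)\bigr)
    \sum_{j\in I_i(t)}w_{ij}(t)\,x_j(t),
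  \end{equation}
  where $w_{ij}(t):=\beta_{ij}(t)\big/\sum_{l\in I_i(t)}\beta_{il}(t)$
  for $j\in I_i(t)$.
\end{definition}

All we need to know about the weights $w_{ij}(t)$, $j\in I_i(t)$, is
that they sum to one and are at least $\beta$.

\begin{theorem}[Generalized Hegselmann-Krause Conjecture, \cite{KR}]
  \label{thm:conv}
  In every WASBOCOS we have $\lim_{t\to\infty}x_k(t)=h$ for all
  $k\in K$.
\end{theorem}

The structural parameters do not bound the time of convergence, as the
following variant of~\cite[Example~1]{KR} shows.

\begin{example}
  \label{ex:wait}
  Let $n=2$, $K=\{1\}$, $\alpha_1(t)=\alpha<1$,
  $\beta_{ij}(t)=h=\frac12$ and $0<2\sigma<\varepsilon\le\frac12$.
  Start from $x_1(0)=h-\varepsilon$ and $x_2(0)=h+\varepsilon-\sigma$.
  The ignorant stands still, and $x_1(t)=h-(1-\alpha)^t\varepsilon$,
  until $(1-\alpha)^t\varepsilon\le\sigma$. Then the two become
  neighbors, and the truth seeker jumps to at least
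  $h+(1-\alpha)(\frac{\varepsilon}{2}-\sigma)$. For small $\sigma$ this
  happens arbitrarily late.
\end{example}

The strong form of the theorem says that this can happen only once.

\begin{definition}
  The truth seekers are \emph{(1-fold) interrupted convergent} if there
  are functions $T_1^s(\gamma,\varepsilon,\alpha,\beta,n)$ and
  $T_2^s(\gamma,\varepsilon,\alpha,\beta,n,T_1^e)$ with the following
  property. For every $\gamma>0$ and every WASBOCOS with these
  structural parameters there is a time $T_1^e\in\mathbb{N}$ such that
  $$
    |x_k(t)-h|<\gamma\quad\text{for all $k\in K$, whenever
    $T_1^s\le t\le T_1^e$ or $t\ge T_2^s$.}
  $$
\end{definition}

\begin{theorem}[\cite{KR}]
  \label{thm:int}
  The truth seekers are (1-fold) interrupted convergent.
\end{theorem}

Both theorems are vacuous for $K=\emptyset$. For $\varepsilon=0$
neighbors have equal opinions, so $|x_k(t)-h|\le(1-\alpha)^t$ for
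$k\in K$, and both theorems follow. From now on let $K\ne\emptyset$ and
$\varepsilon>0$. We also translate the opinions so that the truth
is~$0$. The reflection $x\mapsto-x$ then preserves the
rule~(\ref{eq:update}), so every statement has a mirror image.

\section{The basic objects}

\begin{definition}
  A number $u\ge0$ is a \emph{barrier} at time $t$ if $x_k(t)\le u$ for
  all $k\in K$ and no opinion $x_i(t)$ lies in $(u,u+\varepsilon]$. Let
  $b(t)$ be the least barrier at time $t$, and let $a(t)$ be the least
  barrier of the reflected system. The \emph{hope interval} is
  $[-a(t),b(t)]$, and $L(t):=a(t)+b(t)$ is its length.
\end{definition}

A least barrier exists, because the barriers form a closed half-line
with the intervals $[x_i(t)-\varepsilon,x_i(t))$ removed. The hope
interval contains the truth and all truth seekers. We have $L(0)\le1$,
since the upper end of the range of opinions is a barrier, and likewise
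in the reflected system. This is the same interval as in~\cite{KR},
where it is defined by components of the confidence graph. The next
lemma corresponds to~\cite[Lemma~4]{KR}.

\begin{lemma}
  \label{lem:barrier}
  Let $u$ be a barrier at time $t$ and $H:=\{i\mid x_i(t)\le u\}$. At
  every time $s\ge t$ the members of $H$ have opinions at most $u$, and
  all other individuals have opinions above $u+\varepsilon$. In
  particular, $u$ remains a barrier, and $a$, $b$ and $L$ are
  non-increasing.
\end{lemma}
\begin{proof}
  The claim holds for $s=t$. If it holds at time $s$, then no member of
  $H$ is a neighbor of a non-member. So each member moves to a convex
  combination of $0$ and opinions at most $u$. Each non-member is an
  ignorant, and moves to a convex combination of opinions above
  $u+\varepsilon$.
\end{proof}

\section{Proof of the Generalized Hegselmann-Krause Conjecture}

In Example~\ref{ex:wait} the upper end of the hope interval stands
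still for a long time. During this time it is within $\varepsilon$ of
the truth, while the truth seeker is on the other side and out of its
reach. We show that an end can stall only in this way. Put
$$
  c:=\alpha\beta^3 .
$$

\begin{lemma}
  \label{lem:main}
  For every $t\in\mathbb{N}$ the following hold.
  \begin{enumerate}
  \item[(i)] $b(t)-b(t+3)\ge c\min\{\varepsilon,\,b(t)-\varepsilon\}$.
  \item[(ii)] $b(t)-b(t+3)\ge c\min\{\varepsilon,\,b(t)\}$, provided
    that some truth seeker $k$ satisfies $x_k(t+1)\ge0$ or
    $x_k(t+1)\ge b(t)-\varepsilon$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We prove both parts together. Write $b:=b(t)$, and let $\rho$ be the
  minimum in the inequality to be proved. By Lemma~\ref{lem:barrier} we
  may assume $\rho>0$. Put $\eta:=\alpha\beta\rho$, so that
  $\eta\le\alpha b$, $\eta\le\beta\varepsilon$ and $c\rho=\beta^2\eta$.

  Let $H:=\{i\mid x_i(t)\le b\}$. For $i\in H$ and $s\ge t$ call
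  $d_i(s):=b-x_i(s)$ the \emph{depth} of $i$. By
  Lemma~\ref{lem:barrier}, depths are non-negative and all neighbors of
  members of $H$ lie in $H$. Hence~(\ref{eq:update}) gives
  \begin{align}
    d_i(s+1)&\ge\alpha b\ge\eta
      &&\text{for every truth seeker $i$,}\label{eq:seeker}\\
    d_i(s+1)&\ge\beta\,d_l(s)
      &&\text{for every ignorant $i\in H$ and every $l\in I_i(s)$.}
      \label{eq:ignorant}
  \end{align}

  \emph{Time $t+1$: an ignorant near the end has a deep neighbor.}
  Let $v$ be the largest number among $0$ and the opinions
  $x_i(t+1)\le b-\eta$. Then $v\le b-\eta$, and by~(\ref{eq:seeker}) no
  truth seeker lies above $v$. If $v$ is a barrier at time $t+1$, then
  $b(t+3)\le b-\eta$ and we are done. Otherwise some individual $j$ has
  $v<x_j(t+1)\le v+\varepsilon$. It belongs to $H$ by
  Lemma~\ref{lem:barrier}. By the choice of $v$ it is an ignorant with
  $d_j(t+1)<\eta$.

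  We claim that $j$ has a neighbor of depth at least $\eta$. If some
  individual holds the opinion $v$, it is such a neighbor. If not, then
  $v=0$, all truth seekers have negative opinions, and
  $b<x_j(t+1)+\eta\le\varepsilon+\rho$. In part~(i) this is impossible,
  since there $\rho\le b-\varepsilon$. In part~(ii) the given truth
  seeker must satisfy $b-\varepsilon\le x_k(t+1)<x_j(t+1)\le b$. So it
  is a neighbor of $j$, and its depth is at least $\eta$
  by~(\ref{eq:seeker}).

  \emph{Time $t+2$: this ignorant has moved inwards, but not too far.}
  Individual $j$ puts weight at least $\beta$ on itself, and its
  neighbors are at most $\varepsilon$ deeper than it is. Together with
  the claim and~(\ref{eq:ignorant}) this gives
  $$
    \beta\eta\le d_j(t+2)\le d_j(t+1)+(1-\beta)\varepsilon
    <\eta+(1-\beta)\varepsilon\le\varepsilon .
  $$

  \emph{Time $t+3$: everybody has followed.}
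  At time $t+2$ every member of $H$ has a neighbor of depth at least
  $\beta\eta$, namely itself if it is that deep, and $j$ otherwise.
  By~(\ref{eq:seeker}) and~(\ref{eq:ignorant}), all members of $H$ have
  depth at least $\beta^2\eta=c\rho$ at time $t+3$. All other
  individuals lie above $b+\varepsilon$. So $b-c\rho\ge0$ is a barrier
  at time $t+3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
  Let $k\in K$. If $x_k(t+1)\ge0$, apply Lemma~\ref{lem:main}(ii) and
  use $x_k(t+1)\le b(t)$. Otherwise apply its mirror image. In both
  cases
  $$
    c\min\{\varepsilon,|x_k(t+1)|\}\le L(t)-L(t+3).
  $$
  The right-hand side tends to $0$, since $L$ is non-negative and
  non-increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
  Put $\delta:=c\varepsilon/2$. The non-negative numbers
  $L(3m)-L(3m+3)$, $m\in\mathbb{N}$, have sum at most $1$. So there is
  a time $t_0\le3/(c\delta)$ with $L(t_0)-L(t_0+3)<c\delta$. After a
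  reflection we may assume that $x_k(t_0+1)\le0$ for some $k\in K$. The
  mirror image of Lemma~\ref{lem:main}(ii) bounds $a(t_0)$, and
  Lemma~\ref{lem:main}(i) bounds $b(t_0)$. By monotonicity we obtain
  \begin{equation}
    \label{eq:small}
    a(t)<\delta\quad\text{and}\quad b(t)<\varepsilon+\delta
    \qquad\text{for all }t\ge t_0 .
  \end{equation}
  Let $S$ be the first time $s\ge t_0$ with $x_k(s+1)\ge0$ for some
  $k\in K$, and let $S:=\infty$ if there is none.

  \emph{Before the interruption.} For $t_0\le s<S$ all truth seekers
  have negative opinions at time $s+1$, so the mirror image of
  Lemma~\ref{lem:main}(ii) gives $a(s+3)\le(1-c)\,a(s)$. Hence, for all
  $k\in K$,
  \begin{equation}
    \label{eq:before}
    |x_k(t)|\le a(t)\le(1-c)^{\lfloor(t-t_0)/3\rfloor}
    \qquad\text{for }t_0<t\le S .
  \end{equation}

  \emph{After the interruption.} Let $S<\infty$.
  By Lemma~\ref{lem:main}(ii) and~(\ref{eq:small}),
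  $$
    b(S+3)\le\max\{b(S)-c\varepsilon,\ (1-c)\varepsilon\}
    \le\varepsilon-\delta .
  $$
  So $L(s)\le\varepsilon$ for all $s\ge S+3$. At these times every
  truth seeker satisfies $x_k(s+1)\ge-a(s)\ge b(s)-\varepsilon$, and
  symmetrically $-x_k(s+1)\ge a(s)-\varepsilon$. Thus
  Lemma~\ref{lem:main}(ii) applies at both ends and gives
  $L(s+3)\le(1-c)L(s)$. Hence, for all $k\in K$,
  \begin{equation}
    \label{eq:after}
    |x_k(t)|\le L(t)\le(1-c)^{\lfloor(t-S-3)/3\rfloor}
    \qquad\text{for }t\ge S+3 .
  \end{equation}

  Given $\gamma>0$, let $N$ be the least positive integer with
  $(1-c)^N<\gamma$, and put
  $$
    T_1^s:=\Bigl\lceil\frac{6}{c^2\varepsilon}\Bigr\rceil+3N,
    \qquad T_2^s:=T_1^e+3N+3 .
  $$
  Choose $T_1^e:=S$ if $S<\infty$, and $T_1^e:=T_1^s$ otherwise. Since
  $t_0\le6/(c^2\varepsilon)$, the theorem follows
  from~(\ref{eq:before}) and~(\ref{eq:after}).
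\end{proof}

\section{Remarks}
\label{sec:remarks}

The bounds~(\ref{eq:before}) and~(\ref{eq:after}) give geometric
convergence on both sides of the interruption, and $S$ does not depend
on $\gamma$. We have not optimized the constants, which play no role in
the two theorems. Those appearing in the proof in~\cite{KR} have
smaller powers of $1/\beta$.

Barriers use the order of the real line. Theorem~\ref{thm:conv} alone
does not need it, as the following direct argument shows. Convergence
in higher dimensions was conjectured in~\cite{KR} and is known
from~\cite{Ch}. We pass to the distances from the truth, as
in~\cite{PCC}. We then weight them with a finite version of
Kolmogorov's absolute probability sequences. The use of such sequences
in Lyapunov functions, and the fact that they stay away from zero when
influence is mutual, are taken from Touri and Nedi\'c~\cite{TN}. The
proof below includes what it needs of this.

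\begin{theorem}
  \label{thm:norm}
  Let the opinions and the truth lie in $\mathbb{R}^m$, and define
  neighbors by an arbitrary norm. Then
  $$
    \sum_{t\ge1}\sum_{k\in K}\|x_k(t)-h\|
    \le\frac{n}{\alpha\beta^{n-1}}\,\max_{i\in[n]}\|x_i(0)-h\| .
  $$
  In particular, all truth seekers converge to the truth.
\end{theorem}
\begin{proof}
  Let $y(t)$ be the column vector with entries $\|x_i(t)-h\|$, and let
  $W(t)$ be the stochastic matrix $(w_{ij}(t))$, with $w_{ij}(t):=0$
  for $j\notin I_i(t)$. The triangle inequality gives
  $y(t+1)\le W(t)y(t)$ entrywise. For $k\in K$ it even gives
  $(1+\alpha)\,y_k(t+1)\le(W(t)y(t))_k$, because
  $(1+\alpha)(1-\alpha_k(t))\le1$.

  Fix $T$ and define row vectors by $p(T):=(1,\dots,1)$ and
  $p(t):=p(t+1)W(t)$ for $0\le t<T$. We show by downward induction on
  $t$ that $p_A(t):=\sum_{j\in A}p_j(t)\ge\beta^{n-|A|}$ for all
  non-empty $A\subseteq[n]$. This is clear for $t=T$. If at time $t$ no
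  individual outside $A$ has a neighbor in $A$, then
  $p_A(t)=p_A(t+1)$, as the neighbor relation is symmetric. If some
  $i\notin A$ has a neighbor in $A$, then every member of $A\cup\{i\}$
  puts weight at least $\beta$ on $A$, so
  $p_A(t)\ge\beta\,p_{A\cup\{i\}}(t+1)$. This completes the induction.

  In particular, all entries of $p(t+1)$ are at least $\beta^{n-1}$,
  and therefore
  $$
    \alpha\beta^{n-1}\sum_{k\in K}y_k(t+1)\le p(t)y(t)-p(t+1)y(t+1).
  $$
  Sum over $0\le t<T$, use that the entries of $p(0)$ add up to $n$,
  and let $T\to\infty$.
\end{proof}

Theorem~\ref{thm:norm} bounds the number of times at which some truth
seeker is at distance at least $\gamma$ from the truth. It does not say
that these times fall into two intervals of bounded length. That is the
additional content of Theorem~\ref{thm:int}, for which we used
Lemma~\ref{lem:main}.

\end{document}
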